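# Universality of self-similar networks and the flatness of hidden metric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that repeated thresholding of observed degrees drives scale-free networks with hidden metric spaces to a universal limit. On any closed Riemannian manifold, after $n$ rounds the node density $\lambda$ enters the rescaled degrees only through a factor $\lambda^{(\gamma-2)^n}$, and the limiting average clustering does not depend on $\lambda$. The end points of this flow are the $k$-cores. They follow the master curves of the homogeneous flat model for every placement of nodes with bounded density, at all but a bounded number of octaves of $k$. Conversely, for Ahlfors regular subsets of Euclidean space and the standard connection laws, passing to a deeper core rescales all degrees by a common factor if and only if the hidden space is asymptotically flat. Its dimension must then be an integer.

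---

Renormalization plays two roles in the theory of critical phenomena. Its fixed points account for scale invariance, and their basins of attraction explain why different systems share the same scaling functions. In complex networks, a fixed point was identified by Serrano, Krioukov, and Boguñá [1]. They observed that the degree distributions and clustering spectra of several real networks collapse onto master curves when low-degree nodes are removed, and they reproduced the collapse with nodes spread uniformly over a hidden circle. Their model and its relatives [2,3] have since been studied in depth, and the clustering of the unpruned hyperbolic model is known rigorously [4]. Recently, Aliakbarisani, Boguñá, and Serrano extended the invariance to homogeneous and isotropic manifolds of any dimension and curvature [5].

The basin of attraction is much less understood. The derivations in [1,5] use uniform node densities and exact power laws. They also threshold hidden degrees, whereas measurements threshold observed ones. The distinction matters because observed degrees change when nodes are removed, so the operation can be repeated until it reaches a $k$-core. The cores of the Internet are empirically self-similar [6]. Existing work covers the cores of tree-like networks [7], cores at fixed thresholds through local limits [8], and, in homogeneous geometric models, simulations [9] and the largest core index [10].

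In this paper, we follow the repeated thresholding of observed degrees without assuming any symmetry of the hidden space. We show that inhomogeneity is an irrelevant perturbation with eigenvalue $\gamma-2$, where $\gamma$ is the degree exponent, that the cores are universal, and that their self-similarity characterizes flat hidden spaces. The results hold for individual realizations with high probability.

The procedure is as follows. Given a graph and a threshold $k$, let $V_0$ contain all nodes, and let $V_{n+1}$ contain the nodes with more than $k$ neighbors in $V_n$. These sets decrease with $n$. The subgraph on $V_1$ is the one studied in [1]. The limit $V_\infty=\mathcal C_k$ is the core, the largest set in which every node has more than $k$ neighbors. We write $k_i$ and $c_i$ for the degree and the clustering coefficient of node $i$ inside the subgraph considered, and $\langle k_i\rangle$ for the average degree of that subgraph.

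To specify the networks, let the hidden space $X\subset\mathbb R^m$ be either a compact set with Euclidean distance $d$, or a smooth, connected, closed $D$-dimensional Riemannian manifold with geodesic distance $d$, embedded isometrically by Nash's theorem. In both cases $d(x,y)\ge|x-y|$, and the ratio tends uniformly to one at short distances. Balls $B(x,s)$ are closed and Euclidean. The $N$ nodes have independent positions $x_i$, whose laws may differ and may depend on $N$. We require only that the average $\mu$ of these laws satisfy

$$\mu(B(x,s))\le\Lambda s^D\qquad (x\in\mathbb R^m,\ s\ge N^{-1/D}).\tag{1}$$

On a manifold this allows any bounded density, and any deterministic configuration with spacing at least a constant times $N^{-1/D}$.

The hidden degrees $\kappa_i\ge1$ are independent, identically distributed, and independent of the positions. Their tail $S(t)=\Pr(\kappa>t)$ is regularly varying with index $1-\gamma$, where $2<\gamma<3$. We set

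$$\theta=\gamma-2,\qquad \rho(du)=(1+\theta)u^{-2-\theta}du\quad(u>0),$$

so that $\Pr(\kappa/h\in\cdot)/S(h)\to\rho$ as $h\to\infty$. Pairs are linked independently with probability

$$p_{ij}=r\!\left(\frac{N\,d(x_i,x_j)^D}{\kappa_i\kappa_j}\right).\tag{2}$$

Here $r(a)=\sigma([a,\infty))\le1$ for some measure $\sigma$ on $(0,\infty)$, and $0<I=\int_0^\infty r<\infty$. This is the connection law of [1] with an arbitrary nonincreasing integrable profile.

We call a measure $\nu$ *flat* with density $\lambda\ge0$ if it equals $\lambda$ times Lebesgue measure on a $D$-dimensional linear subspace. For $y$ in that subspace,

$$\int\nu(dz)\int_b^\infty r\!\left(\frac{|y-z|^D}{uw}\right)\rho(dw)=A\lambda\,u\,b^{-\theta},\qquad A=\omega I\,\frac{1+\theta}{\theta},\tag{3}$$

where $\omega$ is the volume of the unit $D$-ball. The master curves of the flat model are the Pareto law $\Pr(U>u)=u^{1-\gamma}$, $u\ge1$, and the positive continuous function

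$$f(u)=\frac1{(Au)^2}\int r\!\left(\frac{|z|^D}{uw}\right)r\!\left(\frac{|z'|^D}{uw'}\right)r\!\left(\frac{|z-z'|^D}{ww'}\right)dz\,dz'\rho(dw)\rho(dw'),\tag{4}$$

integrated over $z,z'\in\mathbb R^D$ and $w,w'>1$.

The survivors of $n$ rounds will have hidden degrees of order $h_n$, where

$$h_1=k,\qquad h_{n+1}=\frac{k}{h_nS(h_n)},\qquad h_\infty=\inf\{h\ge1:h^2S(h)\ge k\}.$$

As a function of $k$, $h_n$ is regularly varying with index $s_n=(1-\theta^n)/(1-\theta)$, and $h_\infty^2S(h_\infty)\sim k$ [11]. A sequence $(N,k)$ is *admissible* if $k\to\infty$ and $h_n^2=o(N)$. For a pure power law this means $1\ll k\ll N^{1/2}$ for one round, and $1\ll k\ll N^{(3-\gamma)/2}$ for cores. The last bound is the order of the largest core index in the models of [10].

Our first result describes the flow.

**Theorem 1.** *Let the positions have a fixed bounded density $\lambda$ on a closed manifold, and fix $n\in\{1,2,\dots,\infty\}$. Along any admissible sequence, the empirical law of $(k_i/\langle k_i\rangle,\,c_i)$ in $V_n$ converges weakly, in probability, to the law of*

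$$\big(Y/\mathbb EY,\ f(U)\big),\qquad Y=U\,\lambda(x_*)^{\theta^n}.\tag{5}$$

*Here $\theta^\infty=0$, and $x_*$ is independent of $U$ with density proportional to $\lambda^{1+(1+\theta)s_n}$. In particular, the average clustering tends to $\mathbb Ef(U)$, which depends only on $D$, $\gamma$, and $r$. Moreover,*

$$\frac{|\mathcal C_k|}{NS(h_\infty)}\to A^{(\gamma-1)/(3-\gamma)}\int_X\lambda^{2/(3-\gamma)}\,d\mathrm{vol}.$$

The resulting decay of the core size, with exponent $(\gamma-1)/(3-\gamma)$, agrees with that of tree-like networks [7]. The second result shows that the cores do not need a limiting density at all.

**Theorem 2.** *Fix a closed manifold, $\Lambda$, $r$, $S$, and $\varepsilon>0$. There is a number $M$ with the following property. For every $N$ and every placement obeying (1), all thresholds $1\le k\le NS(\sqrt N)$ outside at most $M$ octaves $[2^j,2^{j+1})$ are universal: with probability at least $1-\varepsilon$, the core $\mathcal C_k$ is nonempty and its empirical law of $(k_i/k,c_i)$ is within Lévy–Prokhorov distance $\varepsilon$ of the law of $(U,f(U))$.*

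The third result is a converse. In [1], raising the threshold multiplies the expected number of surviving neighbors of every node by the same factor. Accordingly, we say that the cores *rescale uniformly* if the following holds along every admissible sequence and for every $t>1$. There are deterministic numbers $g_N$ such that, in probability, all but a vanishing fraction of the nodes of $\mathcal C_k$ send a fraction $g_N+o(1)$ of their links within $\mathcal C_k$ to nodes of $\mathcal C_{tk}$.

For the geometric side, let $\mu_{x,\ell}(\cdot)=\ell^{-D}\mu(x+\ell\,\cdot)$ be the magnification of $\mu$ around $x$. By (1), these measures are precompact for vague convergence. We call $\mu$ *asymptotically flat* along $\ell\to0$ if, for $x$ drawn from $\mu$, every subsequential limit law of $\mu_{x,\ell}$ is concentrated on flat measures.

**Theorem 3.** *Let $D>0$ be real, and draw the positions from a fixed $\mu$ with support $X$ and $\mu(B(x,s))\asymp s^D$ for $x\in X$, $s\le1$. Assume that $\int_0^\infty r(a)a^{i\eta}da\ne0$ for all real $\eta$. Then the cores rescale uniformly if and only if $D$ is an integer and $\mu$ is asymptotically flat along every sequence $\ell\to0$. In that case $g_N\to t^{-(\gamma-2)/(3-\gamma)}$, and the empirical law of $(k_i/k,c_i)$ in $\mathcal C_k$ converges to that of $(U,f(U))$.*

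The condition on $r$ holds for the profile $(1+a^{1/D})^{-\alpha}$, $\alpha>D$, used in [1] with $D=1$. It also holds for the Fermi–Dirac profile $1/(1+a^\beta)$, $\beta>1$, and for the unit step [2]. The integral is a multiple of a beta function in the first two cases and equals $1/(1+i\eta)$ in the third.

The rest of the paper proves these statements. Constants $C,c>0$ may change from line to line, limits of random quantities are in probability unless stated otherwise, and $\varepsilon_\delta$ denotes a bound, valid for large $k$, that vanishes as $\delta\to0$. We use Karamata's estimates $\mathbb E[\kappa;\kappa>h]\asymp hS(h)$ and $\mathbb E[\kappa^2;\kappa\le h]\asymp h^2S(h)$ [11]. Jumps of $r$ never affect limits of integrals, because $\rho$ has a density.

We need three elementary facts. First, survival is monotone in the graph, and induction on the rounds gives a *sandwich property*: if $q$ nodes are deleted or altered, the other survivors include those of the original graph at threshold $k+q$ and are among those at threshold $k-q$. Second, (1) implies, for $v\ge1$ and $L\ge0$,

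$$N\int_{Nd(x,y)^D\ge Lv}r\!\left(\frac{Nd(x,y)^D}{v}\right)\mu(dy)\le\Lambda v\int_{[L,\infty)}(a+1)\,\sigma(da).\tag{6}$$

Third, by Fubini's theorem, any finite measure $\zeta$ satisfies

$$\int\zeta(B(x,s))\,\mu(dx)\le\Lambda s^D\zeta(\mathbb R^m)\qquad(s\ge N^{-1/D}).\tag{7}$$

We first show that nodes of small hidden degree do not survive. For every integer $q\ge1$, every $1\le n\le\infty$, and large $k$,

$$\Pr(i\in V_n\mid x_i,\kappa_i)\le(C\kappa_i/h_n)^q,\tag{8}$$

with $C$ independent of $q$.

Let $a_j(\kappa;k)^q$ be the supremum over $i$ and $x_i$ of the probability of surviving $j$ rounds, given $\kappa_i=\kappa$. A node $i\in V_{j+1}$ has at least $(k-q)^q$ ordered $q$-tuples of distinct neighbors in $V_j$. Each member of such a tuple survives $j$ rounds at threshold $k-q$ after $i$ and the other members are deleted. Given the hidden variables of these $q+1$ nodes, the $q$ survival events are independent of the links of $i$. Hölder's inequality bounds their joint probability by the product of the factors $a_j(\kappa_l;k-q)$. Summing over tuples and using Markov's inequality and (6), we get

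$$a_{j+1}(\kappa;k)\le\frac{C\kappa}{k-q}\,\mathbb E\big[\kappa'a_j(\kappa';k-q)\big].$$

Now $\mathbb E[\kappa'\min(1,\kappa'/H)]\le CHS(H)$ for $H\ge1$. Induction therefore gives $a_j(\kappa;k')\le\min(1,\kappa/H_j)$ for all $k'\ge k/2+qj$, where

$$H_0=1,\qquad H_{j+1}=\frac{ck}{H_jS(H_j)}\ge1.$$

For finite $n$, regular variation gives $H_n\asymp h_n$. For $n=\infty$, it gives $H_{j+1}\ge2H_j$ as long as $H_j\le c'h_\infty$, with $c'$ small. Hence $H_j>c'h_\infty$ for some $j=O(\log k)$. Since $qj<k/2$ for large $k$, this proves (8).

Fix $n$ and write $h=h_n$. The *$\delta$-window* of a node $(x,\kappa)$ consists of the hidden variables $(y,\kappa')$ with $\delta\le\kappa'/h\le1/\delta$ and $N|x-y|^D\le\kappa h/\delta^2$. Deleting the node and applying the sandwich property, (8) with $q=1$, and (6), we obtain

$$\mathbb E\,\#\{\text{its neighbors in }V_n\text{ outside the window}\}\le\varepsilon_\delta\,\kappa hS(h).\tag{9}$$

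Indeed, small $\kappa'$, large $\kappa'$, and large distances contribute to $\varepsilon_\delta$ at most $C\delta^{1-\theta}$, $C\delta^\theta$, and $C\int_{[1/\delta,\infty)}(a+1)\sigma(da)$, respectively.

Consider now a *test node*, whose hidden variables are reset to prescribed values $(x,\kappa)$ with $\kappa\ge ch$ and $\ell^D=\kappa h/N\to0$. Suppose that $\mu_{x,\ell}$ tends to a flat measure of density $\lambda>0$. Suppose also that there is a constant $b>0$ such that, in the original graph at thresholds $k\pm1$, membership in $V_n$ agrees with the condition $\kappa'>bh$ for all but $o(\kappa hS(h))$ nodes of each window. Then

$$\#\{\text{its neighbors in }V_n\}=\big(A\lambda b^{-\theta}+o(1)\big)\,\kappa hS(h).\tag{10}$$

If moreover $\kappa/h\to u\in(b,\infty)$, the fraction of linked pairs among these neighbors tends to $f(u/b)$.

To see this, note that by the sandwich property and (9) we may count the neighbors in the window with $\kappa'>bh$, and then let $\delta\to0$. Their number is a sum of independent indicators with diverging mean, evaluated by (3). The number of links among them has mean given by (4), after hidden degrees are measured in units of $bh$. Its variance is $O((\kappa hS(h))^3)$, since only pairs that share a node are dependent. Chebyshev's inequality gives both claims.

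We next follow finitely many rounds in the setting of Theorem 1. Define

$$b_1=\frac1{\omega I\lambda\,\mathbb E\kappa},\qquad b_{j+1}=\frac{b_j^\theta}{A\lambda},\qquad\text{so that}\qquad b_j\propto\lambda^{-s_j}.\tag{11}$$

We claim that, among nodes with $\kappa_i/h_j\in[\delta,1/\delta]$, membership in $V_j$ agrees with $\kappa_i>b_j(x_i)h_j$, with an expected number $o(NS(h_j))$ of exceptions.

Almost every $x$ drawn from $\mu$ is a Lebesgue point of $\lambda$ with $\lambda(x)>0$. There, $\mu_{x,\ell}$ tends to a flat measure of density $\lambda(x)$. By (6) and dominated convergence, a test node at $x$ with $\kappa/k\to u$ has a binomial total degree with mean $(u/b_1(x)+o(1))k$. This proves the claim for $j=1$.

Assume the claim for some $j\le n$, and take a test node at an independent point $x$ drawn from $\mu$. By (7), its window contains $o(\kappa h_jS(h_j))$ exceptional nodes. At a Lebesgue point, replacing $b_j(y)$ by $b_j(x)$ throughout the window has an equally small effect. Thus (10) applies to $V_j$. If $j<n$ and $\kappa/h_{j+1}\to u$, the test node has $(u/b_{j+1}(x)+o(1))k$ neighbors in $V_j$, which proves the claim for $j+1$. If $j=n$ and $\kappa/h_n\to u$, we obtain its internal degree and clustering.

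We now pass from a test node to the whole subgraph, in a form that also serves for cores. Let $h=h_n$, and let $\lambda(x)\le C$ and $b(x)\ge c$ be functions, possibly depending on $N$, with $\int b^{-1-\theta}d\mu\ge c$. Choose a node uniformly and reset its hidden degree so that $\kappa/h\to u\in(0,\infty)$. Suppose that, for each $\varepsilon>0$, with probability tending to one:

- it is removed when $u<(1-\varepsilon)b(x)$;
- it survives, obeys (10), and has clustering $f(u/b(x))+o(1)$ when $u>(1+\varepsilon)b(x)$.

We have just verified this hypothesis for finite $n$.

By (8) with $q=2$, the expected number of survivors with $u_i=\kappa_i/h\notin[\delta,1/\delta]$ is at most $\varepsilon_\delta NS(h)$. Among the remaining nodes, all but $o(NS(h))$ have survival, rescaled degree, and clustering determined, up to $o(1)$, by their own $(x_i,u_i)$. These variables are independent, and $NS(h)\to\infty$. By the law of large numbers, sums over survivors divided by $NS(h)$ are asymptotic to integrals against

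$$\mathbf 1_{u>b(x)}\,\mu(dx)\rho(du)=b(x)^{-1-\theta}\mu(dx)\;\mathbf 1_{U>1}\,\rho(dU),\qquad U=u/b(x).\tag{12}$$

Thus $U$ is Pareto and independent of position. The clustering is $f(U)$, and the internal degree in units of $h^2S(h)$ is $A\lambda b^{1-\theta}U$. For finite $n$, (11) gives $\lambda b_n^{1-\theta}\propto\lambda^{\theta^n}$, as in (5).

To normalize by $\langle k_i\rangle$, we also need uniform integrability. For $u_i\in[\delta,1/\delta]$ it follows from (9), since the rescaled number of neighbors in a window has bounded second moment. For the other nodes, the sandwich property, Cauchy–Schwarz, and (8) with $q=2$ bound the probability that $i$ and $l$ are linked survivors by

$$p_{il}\min(1,Cu_i)\min(1,Cu_l).$$

By (6), their expected total internal degree is at most $\varepsilon_\delta Nh^2S(h)^2$, which is negligible. Theorem 1 follows for finite $n$.

We turn to the cores, where the number of rounds is unbounded and removals could cascade across the space. From here on, $h=h_\infty$ and $\ell^D=h^2/N$. Take centers $x=x_N$ with $\mu_{x,\ell}\to\nu$, and represent node $i$ by a mass $1/k$ at

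$$(y_i,u_i)=\big((x_i-x)/\ell,\ \kappa_i/h\big).$$

Since $N\ell^DS(h)\sim k$, the measure formed by all nodes tends to $\nu\times\rho$ on $\mathbb R^m\times(0,\infty)$. Along a subsequence, the measure formed by the core tends in law to some $\xi\le\nu\times\rho$. By Skorokhod's theorem we may take this convergence to be almost sure. Letting $q\to\infty$ in (8) shows that $\xi$ vanishes for $u<1/C$. Consequently

$$F(y,u)=\int r\!\left(\frac{|y-z|^D}{uw}\right)\xi(dz,dw)$$

is finite and continuous.

A compact region contains $O(k)$ nodes, and hence $e^{O(k)}$ pairs of subsets of nodes. Given the hidden variables, Hoeffding's inequality bounds by $2e^{-c\varepsilon^2k^2}$ the probability that the number of links between one such pair differs from its mean by $\varepsilon k^2$. With high probability, then, no pair deviates this much. In particular, the estimate holds for subsets that depend on the links, such as the core. Together with (9), this shows that all but $o(k)$ nodes of any compact region have $(F(y_i,u_i)+o(1))k$ neighbors in the core. Therefore

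$$\xi=\nu\times\rho\ \text{ on }\{F>1\},\qquad \xi=0\ \text{ on }\{F<1\}.\tag{13}$$

The empty core also solves (13), so we need a separate lower bound. Call a compact set $K\subset\mathbb R^m\times(0,\infty)$ *self-supporting* if

$$\int_Kr\!\left(\frac{|y-z|^D}{uw}\right)\nu(dz)\rho(dw)>1\qquad\text{for all }(y,u)\in K.\tag{14}$$

By continuity, the integral exceeds $1+2\varepsilon$, for some $\varepsilon>0$, on a relatively compact open neighborhood $O$ of $K$. Each node in $O$ then has at least $(1+\varepsilon)k$ expected neighbors in $O$. By Chernoff's bound, the probability that any of them has at most $k$ is $O(ke^{-ck})$. All these nodes therefore belong to the core, whatever happens elsewhere, and $\xi=\nu\times\rho$ on $K$.

Suppose $\nu(B(y,s))\ge cs^D$ for $y\in\operatorname{supp}\nu$, and choose $a_0>0$ with $r(a_0)>0$. For a *block*

$$\big(B(y,s)\cap\operatorname{supp}\nu\big)\times[H,W],\qquad(2s)^D=a_0H^2,\quad W\ge2H,$$

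the integral in (14) is at least $cH^{1-\theta}$. Blocks with large $H$ are thus self-supporting.

Now let $\nu$ be flat with density $\lambda>0$, and put

$$b=(A\lambda)^{-1/(1-\theta)}.\tag{15}$$

Fix $b'>b$ and a large $H>b'$. Let $\beta(y)=\min(H,\,b'+\varepsilon|y|)$ and

$$K_0=\{(y,u):y\in\operatorname{supp}\nu,\ |y|\le2H/\varepsilon,\ \beta(y)\le u\le1/\varepsilon\}.$$

A point of $K_0$ with $u<H$ has $|y|<H/\varepsilon$. Hence $K_0$ contains all $(z,w)$ with $z\in\operatorname{supp}\nu$, $|z-y|\le\varepsilon^{-1/2}$, and $\beta(y)+\varepsilon^{1/2}\le w\le1/\varepsilon$. By (3), the integral (14) at that point is at least $A\lambda\beta(y)^{1-\theta}-o(1)$ as $\varepsilon\to0$, uniformly in $\beta(y)\in[b',H]$. It therefore exceeds one for small $\varepsilon$. Adding finitely many blocks to cover the part $u\ge H$ makes $K_0$ self-supporting. Letting $\varepsilon\to0$ and $b'\downarrow b$, we find that $\xi=\nu\times\rho$ on $\{u>b\}$.

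For the opposite bound, let $a\ge1/C$ be the infimum of $u$ on the support of $\xi$. By (13) and (3), $1\le F(y,u)\le A\lambda ua^{-\theta}$ on that support, which forces $a\ge b$. We conclude that

$$\xi=\mathbf 1_{u>b}\;\nu\times\rho.\tag{16}$$

The same limit holds at thresholds $k\pm1$, so (10) applies. A test node at $x$ with $\kappa/h\to u$ has $(u/b+o(1))k$ neighbors in the core, and this number decides whether it survives. If instead $\nu=0$, it is removed, by (9).

Suppose that $\mu$ is asymptotically flat along our sequence $\ell$. Set $\lambda(x)=\mu(B(x,\ell))/(\omega\ell^D)$, and define $b(x)$ by (15). The test-node hypothesis preceding (12) follows by applying (16) along convergent subsequences of magnifications. In all three theorems, $X$ can be covered by $C\ell^{-D}$ sets of diameter at most $\ell$. Hence $\mu\{\lambda<\varepsilon\}\le C\varepsilon$ and $\int b^{-1-\theta}d\mu\ge c$. Since $A\lambda b^{1-\theta}=1$, (12) shows that *asymptotic flatness implies convergence of the empirical law of $(k_i/k,c_i)$ to that of $(U,f(U))$*.

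This completes Theorem 1, with the core size given by the total mass of (12). It also proves the "if" part of Theorem 3. Indeed, (10) applied to $\mathcal C_{tk}$ and $\mathcal C_k$ gives the ratio $h'S(h')/(hS(h))\to t^{-\theta/(1-\theta)}$, where $h'=h_\infty(tk)$.

We next prove Theorem 2 by showing that a bounded density can be far from flat at only a few scales. The argument is a square-function estimate of the kind used in quantitative rectifiability [12]. Let $P_t$ be the heat semigroup of $X$. Its kernel has a Gaussian upper bound for bounded $t$ and, after magnification, tends to the Euclidean kernel as $t\to0$. By (1), the decreasing function $\mathcal E(t)=\|P_t\mu\|_2^2$ is at most $C$ for $t\ge N^{-2/D}$. The spectral theorem and the inequality $(a-b)^2\le a^2-b^2$ for $a\ge b\ge0$ give

$$\Delta(\ell):=\|P_{\ell^2}\mu-P_{2\ell^2}\mu\|_2^2\le\mathcal E(\ell^2)-\mathcal E(2\ell^2).$$

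Summing over alternate octaves shows that $\Delta>\delta$ in at most $C/\delta$ octaves of $\ell\in[N^{-1/D},1]$. Each corresponds to boundedly many octaves of $k$. We discard these, together with the thresholds for which $k<1/\delta$ or $\ell>\delta$. The number of discarded octaves is bounded independently of $N$ and of the placement.

If no $\delta$ sufficed for a given $\varepsilon$, there would be an admissible sequence of counterexamples with $\Delta(\ell)\to0$. Apply (7) to $\zeta=|P_{\ell^2}\mu-P_{2\ell^2}\mu|^2\,d\mathrm{vol}$. By Fatou's lemma, any limit $\nu$ of $\mu_{x,\ell}$, with $x$ drawn from $\mu$, almost surely satisfies $P_1\nu=P_2\nu$ on the limiting tangent plane. The bounded function $g=P_1\nu$ then equals $P_jg$ for every integer $j\ge1$, so $|\nabla g|\le Cj^{-1/2}$ and $g$ is constant. Gaussian convolution is injective on tempered measures, so $\nu$ is flat. The sequence is therefore asymptotically flat and cannot consist of counterexamples. This proves Theorem 2.

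Finally, we prove the "only if" part of Theorem 3. Any sequence of scales $\ell\to0$ is realized, up to a factor $1+o(1)$, by an admissible sequence: let $k\to\infty$ and take $N=\lceil h^2/\ell^D\rceil$. Given a limit law of $\mu_{x,\ell}$, couple the centers, independently of the graphs, so that $\mu_{x,\ell}\to\nu$ almost surely. Then $0\in\operatorname{supp}\nu$, and $\nu(B(y,s))\asymp s^D$ for all $s>0$ and $y\in\operatorname{supp}\nu$. Below, $y$ and $y'$ always lie in this support.

By hypothesis and (8), only $o(NS(h))$ nodes violate uniform rescaling between $\mathcal C_{tk}$ and $\mathcal C_{t'k}$, for any fixed $0<t<t'$. By (7), only $o(k)$ of them lie in any compact region of the magnified space. After passing to a subsequence, this holds for all rational $t<t'$ conditionally on almost every sequence of centers. We fix such a sequence.

Along a further subsequence, the rescaling fractions converge, and the cores $\mathcal C_{tk}$ have joint limits $\xi_t$ for all rational $t>0$. Their fields $F_t$ obey (13) with $t$ in place of one. Put $\tau=t^{1/(1-\theta)}$. By (8) and the block construction, $\xi_t$ vanishes for $u<\tau/C$ and equals $\nu\times\rho$ for $u>C\tau$, with $C$ independent of $t$. Hence

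$$F_t(y,u)\asymp u\,\tau^{-\theta}.\tag{17}$$

The field is also strictly increasing in $u$. For $u<u'$, the difference $r(|y-z|^D/(u'w))-r(|y-z|^D/(uw))$ is positive on an interval of $w$, and this interval lies above $C\tau$ when $z$ is far enough from $y$. It follows that $\xi_t$ is the restriction of $\nu\times\rho$ to $\{u>b_t(y)\}$, where now $b_t(y)\asymp\tau$ is the unique solution of $F_t(y,b_t(y))=t$.

Uniform rescaling and continuity make $F_{t'}/F_t$ constant on $\{u>b_t(y)\}$ for $t<t'$. Since $b_t\to0$ uniformly as $t\to0$, there are constants $g_t\asymp\tau^{-\theta}$ such that

$$F_t(y,u)=g_tF_1(y,u)\qquad\text{for all }y\text{ and all }u>0.\tag{18}$$

This identity removes the dependence on position. Given $y,y'$ and $\varepsilon>0$, choose $R$ so that $|y-z|^D\le(1+\varepsilon)|y'-z|^D$ for $|z|>R$. Then

$$F_t(y',u)\le F_t(y,(1+\varepsilon)u)+CR^D\tau^{-1-\theta}.$$

Divide by $g_t$, let $t\to\infty$ and then $\varepsilon\to0$, and exchange $y$ and $y'$. We find that $F_1$ is independent of $y$, and so are all $F_t$ and $b_t$. Thus $F_t(y,u)=b_t^{-1-\theta}\Psi(ub_t)$, where

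$$\Psi(v)=\int\nu(dz)\int_1^\infty r\!\left(\frac{|y-z|^D}{vw}\right)\rho(dw)$$

is also independent of $y$.

The numbers $a>0$ for which $\Psi(av)/\Psi(v)$ does not depend on $v$ form a closed multiplicative group. By (18), it contains every $b_t/b_1$. For rational $t\in[1,2]$, these numbers lie in a compact subset of $(0,\infty)$. They are distinct, because $t=b_t^{-1-\theta}\Psi(b_t^2)$. The group is therefore all of $(0,\infty)$, and the continuous function $\Psi$ is a multiple of a power. By (17), it is linear.

Put $Q_y(v)=\nu(B(y,v^{1/D}))/v$, a bounded function. We have shown that

$$\frac{\Psi(v)}v=\int\sigma(da)\int_1^\infty aw\,Q_y(awv)\,\rho(dw)$$

is constant. In logarithmic variables, the right side is the convolution of $Q_y$ with an integrable kernel whose Fourier transform is

$$\frac{(1+\theta)(1+i\eta)}{\theta-i\eta}\int_0^\infty r(a)a^{i\eta}\,da\ne0.$$

By Wiener's theorem, such a kernel annihilates no nonzero element of $L^\infty$ [11]. So $Q_y$ is constant almost everywhere, and then everywhere, because ball volumes are monotone. Its value does not depend on $y$. In other words, $\nu$ is *$D$-uniform*: $\nu(B(y,s))=\mathrm{const}\cdot s^D$ for all $s>0$ and all $y$ in its support.

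We now use two theorems on nonzero $D$-uniform measures in $\mathbb R^m$, both restated in [15]. Marstrand proved that $D$ must be an integer [13]. Preiss proved that the limit $\nu^\infty=\lim_{R\to\infty}R^{-D}\nu(R\,\cdot)$ exists and is $D$-uniform, and that $\nu$ is flat whenever $\nu^\infty$ is [14].

It remains to show that $\nu^\infty$ is flat. We do so by moving the origin, as in the Palm property of tangent measure distributions [16]. The set of limit laws of $\mu_{x,\ell}$ is closed and invariant under magnification, so the law of $\nu^\infty$ is itself the limit along some sequence $\ell\to0$. By construction, $\nu^\infty$ is a *cone*, meaning that it is invariant under magnification about the origin. Let $\Phi\ge0$ be a bounded continuous function on measures that vanishes exactly on cones. Along this sequence, (7) gives, for every $R$,

$$\int\mu(dx)\,\ell^{-D}\int_{B(x,R\ell)}\Phi(\mu_{y,\ell})\,\mu(dy)\le\Lambda R^D\int\Phi(\mu_{y,\ell})\,\mu(dy)\to0.$$

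Hence $\nu^\infty$ is almost surely a cone about $\nu^\infty$-almost every point $z$. A magnification about $z$ composed with the inverse magnification about the origin is a translation along $z$, and these translations generate the line $\mathbb Rz$. So $\nu^\infty$ is invariant under translations by the linear span of its support, and is therefore flat. By Preiss's theorem $\nu$ is flat, which completes the proof of Theorem 3.

In summary, the self-similar model of [1] describes the large-threshold cores of a wide class of geometric networks. Curvature and slowly varying corrections to the power law disappear from the master curves after one round of thresholding. Variations of the logarithm of the density contract by a factor $\gamma-2$ in each round. Hidden spaces of noninteger dimension, in contrast, cannot produce uniform rescaling under the hypotheses of Theorem 3. These conclusions concern compact hidden spaces, nonincreasing connection laws, and $2<\gamma<3$, the range in which thresholding increases the average degree. The converse compares hidden metric models with one another, and does not assert that every self-similar graph is geometric. Natural next steps are to treat unbounded densities, where Theorem 1 suggests a change of behavior when $\int\lambda^{2/(3-\gamma)}$ diverges, and to measure the round-by-round contraction in real networks.

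---

[1] M. Á. Serrano, D. Krioukov, and M. Boguñá, Phys. Rev. Lett. **100**, 078701 (2008).

[2] D. Krioukov, F. Papadopoulos, M. Kitsak, A. Vahdat, and M. Boguñá, Phys. Rev. E **82**, 036106 (2010).

[3] K. Bringmann, R. Keusch, and J. Lengler, Theor. Comput. Sci. **760**, 35 (2019).

[4] N. Fountoulakis, P. van der Hoorn, T. Müller, and M. Schepers, arXiv:2003.05525; C. Stegehuis, R. van der Hofstad, and J. S. H. van Leeuwaarden, arXiv:1812.03002.

[5] R. Aliakbarisani, M. Boguñá, and M. Á. Serrano, Phys. Rev. Lett. **135**, 197402 (2025).

[6] J. I. Alvarez-Hamelin, L. Dall'Asta, A. Barrat, and A. Vespignani, Netw. Heterog. Media **3**, 371 (2008).

[7] S. N. Dorogovtsev, A. V. Goltsev, and J. F. F. Mendes, Phys. Rev. Lett. **96**, 040601 (2006).

[8] S. Dhara, M. Pandey, and L. J. Schulman, arXiv:2609.16242.

[9] S. Osat, F. Radicchi, and F. Papadopoulos, arXiv:1911.10743.

[10] S. Baguley, Y. Maus, J. Ruff, and G. Skretas, arXiv:2410.11549.

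[11] N. H. Bingham, C. M. Goldie, and J. L. Teugels, *Regular Variation* (Cambridge University Press, 1987), Chaps. 1 and 4.

[12] G. David and S. Semmes, *Analysis of and on Uniformly Rectifiable Sets* (AMS, 1993); V. Chousionis, J. Garnett, T. Le, and X. Tolsa, Trans. Amer. Math. Soc. **368**, 6063 (2016).

[13] J. M. Marstrand, Trans. Amer. Math. Soc. **113**, 369 (1964).

[14] D. Preiss, Ann. of Math. **125**, 537 (1987), Theorems 3.11 and 3.14 and Corollaries 3.16 and 3.17.

[15] X. Tolsa, *Uniform measures and uniform rectifiability*, arXiv:1310.0658.

[16] P. Mörters and D. Preiss, Math. Ann. **312**, 53 (1998).
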